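# A short proof of the time-constant theorem for the space–time SINR graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli, Błaszczyszyn and Haji-Mirsadeghi proved that the mean optimal delay in a noisy Poisson Aloha network grows superlinearly with distance, and that adding an arbitrarily sparse grid makes the time constant finite and positive. We give a short proof of both statements. The main simplification is that, in every configuration, a node decodes its $k$-th nearest neighbour with probability exponentially small in $k$. This reduces positivity to summing a geometric series. The proof also gives more. With the grid, the time constant is non-random in every direction and positive even without noise. Without the grid, we determine the growth of the mean delay on the logarithmic scale.

## 1. Model and results

### The model

We use the model of [1]. Fix $0<p<1$, $\beta>2$, constants $A,T,\mu>0$, and the law of a finite random variable $W\ge0$. Put $l(r)=(Ar)^\beta$.

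Let $\varphi\subset\mathbb R^2$ be a locally finite set of *nodes*. In each time slot $0,1,2,\dots$ we sample, all independently:

- for each node $x$, a Bernoulli($p$) transmission indicator $e_x$ and a noise $W_x$ distributed as $W$;
- for each ordered pair of nodes, an exponential fading variable $F_{xy}$ of mean $1/\mu$.

The link $x\to x$ is always open. For $x\ne y$, the link $x\to y$ is open in a slot if $e_x=1$, $e_y=0$ and
$$
\frac{F_{xy}}{l(|x-y|)}\ \ge\ T\Big(W_y+\sum_{z\in\varphi\setminus\{x,y\}}\frac{e_zF_{zy}}{l(|z-y|)}\Big).
$$
The *delay* $D(x,y)$ is the least $n\ge 0$ for which there are nodes $x=z_0,\dots,z_n=y$ with $z_i\to z_{i+1}$ open in slot $i$ for every $i<n$. Write $\mathbf P_\varphi$ and $\mathbf E_\varphi$ when the nodes are held fixed, and set
$$
m(x,y)=\mathbf E_\varphi D(x,y).
$$

Let $\Psi$ be a Poisson process of intensity $\lambda>0$. We consider two random node sets.

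**Poisson + grid.** The node set is $\Phi=\Psi\cup(U+s\mathbb Z^2)$, where $s>0$ and $U$ is uniform on the torus $\mathbb R^2/s\mathbb Z^2$, independent of $\Psi$. Let $X(u)$ be the node nearest to $u\in\mathbb R^2$, with ties broken lexicographically. Then $|X(u)-u|\le s$. Put
$$
h(u,v)=m(X(u),X(v)).
$$
This is the quantity $p(u,v,\Phi)$ of [1]. The convention used when $X(u)=X(v)$ does not affect the limits below, since $X(u)\neq X(v)$ when $|u-v|>2s$.

**Poisson.** The node set is $\Psi\cup\{x,y\}$ for two given points $x\ne y$. This is the two-point Palm law, with expectation $\mathbf E^{x,y}$.

### What was known

Baccelli, Błaszczyszyn and Haji-Mirsadeghi [1, §§3.2–3.3] proved the following.

1. For Poisson + grid and every unit vector $d$, the ratio $h(0,td)/t$ converges almost surely and in $L^1$ to a finite limit $\kappa_d$.
2. This limit depends only on $U$, and is constant for all but countably many $d$.
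3. If $W$ is a positive constant, then $\mathbf E\kappa_d>0$.
4. In the Poisson case, if $W$ is bounded away from $0$, then $\mathbf E^{x,y}D(x,y)$ is finite but $\mathbf E^{x,y}D(x,y)/|x-y|\to\infty$ as $|x-y|\to\infty$.

Statement 4 is the sense in which the Poisson time constant is infinite in [1]. I know of no simpler proof of these statements than the original one. Related results concern different models. Ganti and Haenggi [3] study a protocol model in which hops have bounded length. Iyer and Vaze [4] obtain a nonzero velocity on the Poisson process by adding power control.

### What is proved here

Define
$$
L(r)=\mathbf E\,e^{-\mu T l(r)W},\qquad g(u)=\frac{pT}{(1-p)T+u^\beta}.
$$
Both functions are positive and non-increasing on $[0,\infty)$. Also define
$$
\rho=(1+g(1))^{-1/2}\in(0,1),\qquad M=\frac1{1-\rho},\qquad c=\frac{\log(1/\rho)}{\log(2M)}>0 .
$$
These three constants depend only on $p$ and $T$.

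**Theorem.**

**(a) Poisson + grid.** *Let $W$ have any law, with $W=0$ allowed. For every unit vector $d$ there is a non-random number $\kappa_d$ with $c/s\le\kappa_d<\infty$ such that*
$$
\frac{h(0,td)}t\longrightarrow\kappa_d\qquad\text{almost surely and in }L^1
$$
*as $t\to\infty$ through the reals.*

**(b) Poisson.** *Suppose $W\ge w$ almost surely for some constant $w>0$. Put $b=\mu TA^\beta w$, $K=1+2\pi\lambda/(b\beta)$ and $\gamma=\int_{\mathbb R^2}g(|z|)\,dz<\infty$. For $r=|x-y|\ge1$,*
$$
\frac{e^{-\pi\lambda r^2}}{K\,L(r)}\ \le\ \mathbf E^{x,y}D(x,y)\ \le\ \frac{e^{\gamma\lambda r^2}}{p(1-p)\,L(r)} .
$$
*In particular, $\mathbf E^{x,y}D(x,y)\ge K^{-1}e^{br^\beta-\pi\lambda r^2}$, so $\mathbf E^{x,y}D(x,y)/r\to\infty$.*

The theorem contains statements 1–4. The main contribution is the simpler proof, which Section 6 compares with the original. Three conclusions also go beyond [1].

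- Positivity needs no noise, and the lower bound is explicit and independent of $\lambda$.
- There are no exceptional directions. This corrects the remark in [1, §3.3] that $\kappa_d$ depends on $U$ when $d$ is parallel to a grid axis.
- For constant noise $w>0$, part (b) gives $\log\mathbf E^{x,y}D(x,y)=br^\beta+O(r^2)$. For the mean delay and on the logarithmic scale, this answers the question about asymptotics in [1, §5].

### Tools

The only substantial result we quote is Kingman's theorem, which [1] also uses. We need only its discrete form.

> **Subadditive ergodic theorem** [5]. Let $\tau$ be a measure-preserving map of a probability space. Let $f_1,f_2,\dots$ be non-negative integrable functions with $f_{n+k}\le f_n+f_k\circ\tau^n$. Then $f_n/n$ converges almost surely and in $L^1$ to an integrable limit.

We also use the ergodicity of an i.i.d. sequence under the shift, and the elementary Poisson identities
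$$
\mathbf E\sum_{z\in\Psi}f(z)=\lambda\int f,\qquad 
\mathbf E\prod_{z\in\Psi}(1+f(z))=\exp\Big(\lambda\int f\Big)\qquad(f\ge0).
\tag{1}
$$
Both identities follow by conditioning on the number of points in a large box and applying monotone convergence.

## 2. Three standard facts

Fix $\varphi$. Let $q(x,y)$ be the probability that $x\to y$ is open in a given slot, so that $q(y,y)=1$.

**The link probability.** For $r=|x-y|>0$,
$$
q(x,y)=p\,L(r)\prod_{z\in\varphi\setminus\{x\}}\frac1{1+g(|z-y|/r)} .
\tag{2}
$$
To see this, integrate first over $F_{xy}$, using $\mathbf P(F_{xy}\ge a)=e^{-\mu a}$. The result factorizes by independence. The condition $e_x=1$ contributes $p$, and the noise contributes $L(r)$. A node $z\neq x,y$ at distance $ur$ from $y$ contributes
$$
\mathbf E\,e^{-\mu Tu^{-\beta}e_zF_{zy}}=1-p+\frac p{1+Tu^{-\beta}}=\frac1{1+g(u)}.
$$
Finally, the condition $e_y=0$ contributes $1-p=1/(1+g(0))$. This is the factor $z=y$ in (2).

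**Geometric waiting times.** Let $Q(x)=\sum_{z\ne x}q(x,z)$. For $x\neq y$,
$$
\frac1{Q(x)}\le m(x,y)\le\frac1{q(x,y)} .
\tag{3}
$$
For the upper bound, wait at $x$ until the direct link opens. For the lower bound, every path must wait until some link from $x$ to another node opens. This waiting time is geometric with success probability at most $Q(x)$.

**The triangle inequality.**
$$
m(x,z)\le m(x,y)+m(y,z).
\tag{4}
$$
We may assume $m(x,y)<\infty$. Travel optimally to $y$ and then optimally to $z$. The event $\{D(x,y)=n\}$ depends only on the slots before $n$, so the duration of the second leg has the law of $D(y,z)$.

## 3. Positivity

**Lemma 1.** *If a locally finite set $\varphi$ contains a translate of $s\mathbb Z^2$, then $m(x,y)\ge c\,|x-y|/s$ for all $x,y\in\varphi$.*

*Proof.* Given a node $y$, list all nodes as $z_0=y,z_1,z_2,\dots$ in order of distance from $y$. For every $k\geq 0$,
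$$
q(z_k,y)\le\rho^{2k}\qquad\text{and}\qquad|z_k-y|\le ks .
$$
Both bounds are trivial for $k=0$, so let $k\ge 1$. In formula (2) for $q(z_k,y)$, each of the $k$ nodes $z_0,\dots,z_{k-1}$ contributes a factor at most $1/(1+g(1))=\rho^2$. This gives the first bound.

For the second, it suffices to find $k$ nodes other than $y$ within distance $ks$ of $y$. If $y$ is on the grid, take $y+(js,0)$ for $1\le j\le k$. Otherwise take $o+(js,0)$ for $0\le j<k$, where $o$ is a grid point nearest to $y$.

Summing a geometric series, we obtain for every node $y$
$$
\sum_{z\in\varphi}q(z,y)\,\rho^{-|z-y|/s}\le\sum_{k\ge0}\rho^k=M .
\tag{5}
$$

Now fix $x$ and put $a_n(y)=\mathbf P_\varphi(D(x,y)\le n)$. We claim that
$$
a_n(y)\le M^n\rho^{|x-y|/s}\qquad\text{for all }y\in\varphi.
$$
This is clear for $n=0$. If $D(x,y)\le n+1$, then for some node $z$, possibly $y$ itself, $D(x,z)\le n$ and $z\to y$ is open in slot $n$. For each $z$ these two events are independent, because they involve different slots. Using the induction hypothesis, the inequality $|x-z|\ge|x-y|-|z-y|$, and (5),
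$$
a_{n+1}(y)\le\sum_z a_n(z)\,q(z,y)\le M^n\rho^{|x-y|/s}\sum_zq(z,y)\,\rho^{-|z-y|/s}\le M^{n+1}\rho^{|x-y|/s}.
$$
This proves the claim.

The lemma is trivial if $x=y$ or $m(x,y)=\infty$. Otherwise $D(x,y)\ge1$, and Jensen's inequality gives
$$
(2M)^{-m(x,y)}\le\mathbf E_\varphi(2M)^{-D(x,y)}\le\sum_{n\ge1}(2M)^{-n}a_n(y)\le\rho^{|x-y|/s}.
$$
Take logarithms. ∎

## 4. Proof of part (a)

**Lemma 2.** *For each $a\ge0$ there is an integrable random variable $Z_a$ such that $h(u,v)\le Z_a$ whenever $|u|,|v|\le a$.*

*Proof.* Put $R=a+s$ and
$$
G(z)=g\Big(\frac{(|z|-R)_+}{2R}\Big),\qquad Z_a=\frac1{p\,L(2R)}\prod_{z\in\Phi}(1+G(z)).
$$
The nodes $x=X(u)$ and $y=X(v)$ satisfy $|x|,|y|\le R$. Hence $|x-y|\le2R$, and $|z-y|\ge(|z|-R)_+$ for every $z$. If $x=y$, then $h(u,v)=0$. Otherwise (2), (3) and the monotonicity of $L$ and $g$ give $h(u,v)\le1/q(x,y)\le Z_a$.

We have $G(z)\le C(1+|z|)^{-\beta}$ for some constant $C$. Since $\beta>2$, the integral $\int G$ is finite, and $\sum_{z\in U+s\mathbb Z^2}G(z)$ is bounded by a constant $S$ that does not depend on $U$. By (1),
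$$
\mathbf EZ_a\le\frac{\exp\big(S+\lambda\int G\big)}{p\,L(2R)}<\infty .\qquad ∎
$$

Let $\tau_v$ translate $(\Psi,U)$ by $-v$. It preserves the probability measure, and $h(u,u')\circ\tau_v=h(u+v,u'+v)$. By (4), $h$ satisfies the triangle inequality.

**The limit exists and is finite.** By Lemma 2, Kingman's theorem applies to $f_n=h(0,nd)$ and $\tau=\tau_d$. So $h(0,nd)/n$ converges almost surely and in $L^1$ to an integrable limit $\kappa_d$.

For $n\le t<n+1$, the triangle inequality gives
$$
|h(0,td)-h(0,nd)|\le Z_1\circ\tau_{nd}.
$$
The right side divided by $n$ tends to $0$ in $L^1$. It also tends to $0$ almost surely, because $\sum_n\mathbf P(Z_1>\varepsilon n)<\infty$ for every $\varepsilon>0$. Hence $h(0,td)/t\to\kappa_d$ in both senses.

**The limit is positive.** Lemma 1 gives $h(0,td)\ge c\,(t-2s)/s$. Therefore $\kappa_d\ge c/s$.

**The limit is non-random.** For any $v\in\mathbb R^2$, the triangle inequality gives
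$$
|h(v,v+nd)-h(0,nd)|\le Z_{|v|}+Z_{|v|}\circ\tau_{nd}.
$$
The right side has a finite mean that does not depend on $n$. Divide by $n$ and pass to the limit in $L^1$. This shows that $\kappa_d\circ\tau_v=\kappa_d$ almost surely, for every $v$.

The translation $\tau_{(s,0)}$ fixes $U$ and shifts the i.i.d. sequence formed by the restrictions of $\Psi$ to vertical strips of width $s$. Conditioning on $U$ and using the ergodicity of that sequence, we get $\kappa_d=H(U)$ almost surely, for some integrable function $H$ on the torus. Invariance under every $\tau_v$ then gives $H(u-v)=H(u)$ for almost every pair $(u,v)$. Averaging over $v$ in the torus shows that $H$ is almost everywhere constant. ∎

## 5. Proof of part (b)

**Lower bound.** Let $V$ be the event that $\Psi$ has no point within distance $r$ of $x$. Then $\mathbf P(V)=e^{-\pi\lambda r^2}$. Given $V$, the process $\Psi$ is Poisson of intensity $\lambda$ outside that disc.

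By (2), $q(x,z)\le L(|z-x|)$. For $u\ge r\ge1$ we have $u\le u^{\beta-1}$, and $W\ge w$ gives $L(u)\le L(r)e^{-b(u^\beta-r^\beta)}$. Counting the node $y$ separately and using (1),
$$
\begin{aligned}
\mathbf E^{x,y}[Q(x)\mid V]&\le L(r)+2\pi\lambda\int_r^\infty L(u)\,u\,du\\
&\le L(r)\Big(1+2\pi\lambda\int_r^\infty u^{\beta-1}e^{-b(u^\beta-r^\beta)}\,du\Big)=K\,L(r).
\end{aligned}
\tag{6}
$$
By (3) and Jensen's inequality,
$$
\mathbf E^{x,y}D(x,y)\ \ge\ \mathbf P(V)\,\mathbf E^{x,y}\Big[\frac1{Q(x)}\,\Big|\,V\Big]\ \ge\ \frac{e^{-\pi\lambda r^2}}{K\,L(r)} .
$$
The last assertion of (b) follows because $L(r)\le e^{-br^\beta}$ and $\beta>2$.

**Upper bound.** By (3), (2) and (1),
$$
\mathbf E^{x,y}D(x,y)\le\frac1{p(1-p)L(r)}\,\mathbf E\prod_{z\in\Psi}\big(1+g(|z-y|/r)\big)=\frac{e^{\gamma\lambda r^2}}{p(1-p)L(r)} .
$$
This bound holds for every $r>0$ and every law of $W$. ∎

**Remark (the exit time).** The proof of statement 4 in [1] goes through a tail estimate for the exit time. We did not need that estimate, but it also follows from (6). Take the node set $\Psi\cup\{x\}$, and let $N$ be the number of slots needed for some link from $x$ to another node to open. Estimate (6) still holds for every $r\geq1$, so a union bound over $n$ slots gives
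$$
\mathbf P(N>n)\ge e^{-\pi\lambda r^2}\big(1-nKe^{-br^\beta}\big).
$$
For large $n$, choose $r$ with $br^\beta=\log(2Kn)$. Then
$$
\mathbf P(N>n)\ge\tfrac12\exp\Big(-\pi\lambda\big(b^{-1}\log(2Kn)\big)^{2/\beta}\Big)=n^{-o(1)}.
$$
This implies the bound of [1], namely $\mathbf P(N>n)\ge1/n$ for large $n$.

## 6. Comparison and credit

| Step | Proof in [1] | Proof here |
|---|---|---|
| Positivity | An in-degree lemma, mass transport under the Palm measure, a coupling of the graphs with and without noise, a convexity bound along paths, and a contradiction along a subsequence | A geometric series and an induction, in a fixed configuration |
| Integrability | Separate estimates for grid, near Poisson and far Poisson interferers, then a sum over all pairs of nodes in a ball | One product that dominates all pairs at once |
| Constancy | Directional ergodicity and the Pugh–Shub theorem on ergodic elements of group actions | Invariance under all translations, from the triangle inequality |
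| Poisson case | An auxiliary graph, trial counts, a tail estimate from a split Laplace-functional integral, and the asymptotics of a series | One empty disc and Jensen's inequality |

Several ingredients are not new. The facts in Section 2, the computation behind the upper bound in (b), and the application of Kingman's theorem to conditional mean delays are in [1]; see also [2]. Lemma 2 is a streamlined form of the integrability estimate in [1]. Large voids are identified in [1] as the cause of long delays, and an empty disc is used directly for a bounded-range model in [3]. Bounding a propagation speed by an exponentially weighted first moment is a classical device for branching processes and spatial epidemics [6, 7].

The step that removes most of the work is (5). Ranking the transmitters by their distance from the receiver gives a bound that holds in every configuration containing the grid. Positivity therefore needs no averaging over node positions.
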